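\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\title{Thick points of the Gaussian free field\\ without the second moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(a;U)$ be the set of $a$-thick points of the Gaussian free field on a
smooth bounded planar domain $U$. Hu, Miller and Peres proved that almost
surely $T(a;U)$ has Hausdorff dimension $2-a$ for $0\le a\le2$, has full area
for $a=0$, has infinite $(2-a)$-dimensional Hausdorff measure for $0<a\le2$,
and is empty for $a>2$. We give a short proof of the whole theorem. One
application of the Sudakov--Fernique inequality shows that $T(a;U)$ meets almost
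every small translate of an explicit Cantor set, which is too thin for a set of
finite $(2-a)$-dimensional measure to do so. This yields the lower bound on the
dimension, the infinite measure and the critical case $a=2$ together.
\end{abstract}

\section{Introduction}

Fix a smooth bounded domain $U\subseteq\mathbf C$, and give $H_0^1(U)$ the inner
product $(f,g)_\nabla=\int_U\nabla f\cdot\nabla g$. The Gaussian free field (GFF)
on $U$ is the random distribution $F$ for which the variables $(F,f)_\nabla$ are
jointly Gaussian, with mean zero and covariance $(f,g)_\nabla$. Write
$\mu(A)=\int_AF$, and let $D(z,r)$ be the open disk with center $z$ and radius
$r$. We always use the version of $\mu(D(z,r))$ that is continuous in $(z,r)$.
For $a\ge0$, the set of \emph{$a$-thick points} is
\[
T(a;U)=\Bigl\{z\in U:\ \lim_{r\to0}\frac{\mu(D(z,r))}{\pi r^2\log(1/r)}
=\sqrt{a/\pi}\Bigr\}.
\]
Our aim is a simple proof of the main result of Hu, Miller and Peres
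\cite[Theorem 1.1]{HMP}. Here $\nu_\alpha$ is $\alpha$-dimensional Hausdorff
measure, so that $\nu_0$ is counting measure.

\begin{theorem}\label{thm:main}
For each $a\ge0$ the following hold almost surely.
\begin{enumerate}
\item[(i)] If $a\le2$, then $\dim_HT(a;U)=2-a$. If $a>2$, then $T(a;U)$ is empty.
\item[(ii)] If $a=0$, then $\nu_2(T(a;U))=\nu_2(U)$.
\item[(iii)] If $0<a\le2$, then $\nu_{2-a}(T(a;U))=\infty$. In particular,
$T(2;U)$ is infinite.
\end{enumerate}
\end{theorem}

The proof of (iii) shows that $T(a;U)$ is not even $\sigma$-finite for
$\nu_{2-a}$, so $T(2;U)$ is uncountable. The other two theorems of \cite{HMP}
take only a few more lines, and we include them. Let $F(z,r)$ be the continuous
version of the mean of $F$ over $\partial D(z,r)$, and let $T^C(a;U)$ be the set
of $z$ for which $F(z,r)/\log(1/r)\to\sqrt{a/\pi}$.

\begin{theorem}\label{thm:circle}
Almost surely $T^C(a;U)=T(a;U)$ for all $a$. Hence Theorem~\ref{thm:main} also
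holds for $T^C(a;U)$.
\end{theorem}

\begin{theorem}\label{thm:conformal}
Let $\varphi:U\to V$ be a conformal bijection, and define $\mu_V$ and $T(a;V)$
from the field $F\circ\varphi^{-1}$. Almost surely, as $r\to0$,
\[
\mu(D(z,r))-|\varphi'(z)|^{-2}\mu_V\bigl(D(\varphi(z),|\varphi'(z)|r)\bigr)
=O\bigl(r^2\sqrt{\log(1/r)}\bigr)
\]
uniformly for $z$ in compact subsets of $U$. Hence $\varphi(T(a;U))=T(a;V)$ for
all $a$.
\end{theorem}

The difficult part of Theorem~\ref{thm:main} is the lower bound. In \cite{HMP} it
is proved by a multi-scale second moment argument. Girsanov's theorem and the
Markov property give a two-point estimate for ``perfect'' thick points, and this
produces, with positive probability, a limiting measure of finite energy. A
zero-one law raises the probability to one, and a scaling argument turns positive
Hausdorff measure into infinite measure. The shortest alternative we know uses
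Gaussian multiplicative chaos. It goes back to Kahane \cite{Kah}; see Cipriani
and Hazra \cite{CH}, the elementary construction of Berestycki \cite{Ber}, and
Berestycki and Powell \cite[Section 1.13 and Exercise 2.4]{BP}. There one
constructs the chaos measure and shows that it is nonzero, that it is carried by
thick points, and that it does not charge sets of smaller dimension. This gives
(i) for $a<2$. The measure vanishes at $a=2$, and (iii) requires further work.

The proof below uses no two-point probability estimate, random measure, energy
criterion, change of measure or zero-one law, and it treats all $0<a\le2$ alike.
The two results on Gaussian processes that we quote are Kolmogorov's continuity
theorem and the Sudakov--Fernique inequality, both stated in the appendix.

Several of our ingredients are borrowed. Bounding a dimension from below by
intersecting with independent random sets is the codimension method of Taylor
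\cite{Tay}, Hawkes \cite{Haw} and Peres \cite{Per}. Gaussian comparison with a
tree is a standard way to study the maximum of the discrete GFF, as in Bramson
and Zeitouni \cite{BZ}, and greedy descent is a standard way to find a high leaf
of such a tree; see, for example, \cite{AM}. Closest in spirit is the note of
Chatterjee, Dembo and Ding \cite{CDD}, who deduce the number of high points of a
finite Gaussian field, at a single scale, from its expected maximum. Thick points
in a deterministic set were studied by Gwynne, Holden and Miller
\cite[Section 4]{GHM}. Our upper bound is the first moment argument of
\cite{HMP}. Theorems~\ref{thm:circle} and~\ref{thm:conformal} rest on the
principle, found in \cite{CH} and \cite{Amb}, that two regularizations whose
difference has bounded variance have the same thick points. What we add is a way
to obtain a thick point from a single expected maximum, together with a test set
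thin enough to detect infinite Hausdorff measure.

We now describe the argument and the plan of the paper. Section~\ref{sec:gff}
gives a modulus of continuity for disk averages. In Section~\ref{sec:dim} we
prove Theorem~\ref{thm:main}. For the lower bound we take a Cantor set $K$ that
can be covered by $o(r^{-a})$ disks of radius $r$. By a union bound, no disk
average centered on a given translate $x+K$ can be much above the $a$-thick
level. On the other hand, comparison with a tree shows that a \emph{weighted sum}
of these averages over many scales nearly reaches that level somewhere on $x+K$.
Since no term can overshoot, all the terms must be nearly right at the same
point, and this produces a thick point in $x+K$. By Fubini's theorem $T(a;U)-K$
has positive area, which is impossible if $\nu_{2-a}(T(a;U))$ is finite.
Section~\ref{sec:conf}, which is not needed for Theorem~\ref{thm:main}, proves
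Theorems~\ref{thm:circle} and~\ref{thm:conformal}.

We write $\#A$ for cardinality, $A\pm B=\{x\pm y:x\in A,\,y\in B\}$ and
$u^+=\max(u,0)$. Constants, whether written $C$ or implicit in $O(\cdot)$, may
change from line to line and may depend on $U$, $a$, $\varphi$ and the square $Q$
fixed below. They are deterministic except in statements about almost sure
asymptotics.

\section{The Gaussian free field}\label{sec:gff}

For a measure $\rho\in H^{-1}(U)$ one sets
$(F,\rho)=(F,-\Delta^{-1}\rho)_\nabla$; see \cite{She}. We identify a function
with the measure of which it is the density, so that $\mu(A)=(F,1_A)$. It follows
from this definition that
\begin{align}
\E\bigl[(F,\rho)(F,f)_\nabla\bigr]&=\int f\,d\rho,\label{eq:dual}\\
2\pi\,\E\bigl[(F,\rho)(F,\rho')\bigr]
&=\iint\Bigl(\log\frac1{|x-y|}+h(x,y)\Bigr)\rho(dx)\rho'(dy).\label{eq:green}
\end{align}
Here $h$, the regular part of the Green's function, is smooth on $U\times U$ and
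harmonic in each variable. Also $\E(F,v)^2\le C\int v^2$ for $v\in L^2(U)$, by
the Poincar\'e inequality.

Since $U$ is a countable union of closed squares, we fix one closed square
$Q\subseteq U$, and a number $t_0\ge1$ with
$e^{-t_0}<\operatorname{dist}(Q,\partial U)$. For $z\in Q$ and $t\ge t_0$ put
\[
X(z,t)=\sqrt{2\pi}\;\frac{\mu(D(z,e^{-t}))}{\pi e^{-2t}}.
\]
Thus $z$ is $a$-thick exactly when $X(z,t)/t\to\sqrt{2a}$.

Call a centered Gaussian field $Z$, indexed by a set $\Pi\subseteq\mathbf R^d$,
\emph{regular} if there is a square integrable random variable $H$ such that,
for all $n\ge1$,
\[
|Z(p)-Z(q)|\le He^{2n}|p-q|^{1/3}\qquad\text{whenever }|p|,|q|\le n.
\]
The field $X$ is regular. Indeed, the symmetric difference of two disks with
parameters $p,q\in Q\times[0,e^{-t_0}]$ has area $O(|p-q|)$, so
$R(z,r)=\mu(D(z,r))$ satisfies
\begin{equation}\label{eq:R}
R(z,0)=0,\qquad \E(R(p)-R(q))^2\le C|p-q|.
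\end{equation}
By Lemma~\ref{lem:kolm}, any centered Gaussian field satisfying \eqref{eq:R} has
a version whose $\frac13$-H\"older constant, and therefore whose supremum, is
square integrable. On $[0,n]$ the function $e^{2t}$ has supremum and
$\frac13$-H\"older constant at most $2e^{2n}$. Hence $e^{2t}R(z,e^{-t})$ is
regular.

Crude as it is, regularity reduces uniform estimates to a union bound.

\begin{lemma}\label{lem:net}
If $Z$ is regular, there is an integrable random variable $M$ such that
\[
|Z(p)|\le M\sqrt{(1+|p|)(1+\E Z(p)^2)}\qquad\text{for all }p\in\Pi.
\]
\end{lemma}

\begin{proof}
Let $\sigma(p)$ be the standard deviation of $Z(p)$. For $n\ge1$ choose an
$e^{-6n}$-net $\Pi_n$ in $\{p\in\Pi:|p|\le n\}$ with at most $e^{Cn}$ points. With
the convention $0/0=0$, set
\[
M_0=\sup_{n\ge1}\max_{q\in\Pi_n}\frac{|Z(q)|}{\sqrt n\,\sigma(q)}.
\]
Then $\PP(M_0>y)\le2\sum_ne^{Cn-y^2n/2}$, so $M_0$ is integrable. Given $p$, let
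$n=\lfloor|p|\rfloor+1$ and pick $q\in\Pi_n$ within $e^{-6n}$ of $p$. Regularity
gives $|Z(p)-Z(q)|\le H$, and so
$|Z(p)|\le H+M_0\sqrt n\,\bigl(\sigma(p)+(\E H^2)^{1/2}\bigr)$.
\end{proof}

\begin{proposition}\label{prop:mod}
We have $\E X(z,t)^2=t+O(1)$. Moreover, there is an integrable random variable
$M$ such that, for all $t\ge s\ge t_0$ and $z,w\in Q$ with $|z-w|\le e^{-s}$,
\begin{equation}\label{eq:mod}
|X(z,t)-X(w,s)|\le M\sqrt{t(t-s+1)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho,\rho'\in H^{-1}(U)$ be probability measures on a fixed compact subset
of $U$. Suppose that both are carried by one disk of radius $\kappa e^{-s}$, and
that $\rho$ has density at most $\kappa e^{2s}$. For $y$ in that disk, scaling
gives
\[
\int\Bigl|\log\frac1{|x-y|}-s\Bigr|\,\rho(dx)
\le\kappa\int_{D(0,2\kappa)}\bigl|\log|x|\bigr|\,dx.
\]
By \eqref{eq:green}, for fixed $\kappa$,
\begin{equation}\label{eq:cov}
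2\pi\,\E\bigl[(F,\rho)(F,\rho')\bigr]=s+O(1).
\end{equation}
In the stated range we therefore have $\E[X(z,t)X(w,s)]=s+O(1)$. This gives the
first claim, and shows that $X(z,t)-X(w,s)$ has variance $t-s+O(1)$. This
difference is a regular field in $p=(z,w,t,s)$, and $1+|p|=O(t)$, so
Lemma~\ref{lem:net} gives \eqref{eq:mod}.
\end{proof}

Taking $w=z$ in \eqref{eq:mod} shows that thickness can be checked along any
sequence $t_j\uparrow\infty$ with $t_{j+1}/t_j\to1$. That is, almost surely, for
all $z\in Q$,
\begin{equation}\label{eq:seq}
X(z,t_j)/t_j\to\sqrt{2a}\quad\Longrightarrow\quad z\in T(a;U).
\end{equation}

\section{The Hausdorff dimension}\label{sec:dim}

In this section $T=T(a;U)\cap Q$ and $\gamma=\sqrt{2a}$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Almost surely, $\dim_HT\le2-a$ if $0<a\le2$, and $T$ is empty if $a>2$.
\end{lemma}

\begin{proof}
Fix $0<b<a$. For each integer $n\ge t_0$ take an $e^{-n}$-net in $Q$ with
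$O(e^{2n})$ points, and let $I_n$ consist of those net points $w$ with
$X(w,n)\ge\sqrt{2b}\,n$. The Gaussian tail bound gives
$\E\,\#I_n=O(e^{(2-b)n})$. Thus for each $\alpha>2-b$, almost surely
\begin{equation}\label{eq:sum}
\sum_ne^{-\alpha n}\,\#I_n<\infty.
\end{equation}
By \eqref{eq:mod} with $s=t=n$, each point of $T$ lies within $e^{-n}$ of a point
of $I_n$ for all large $n$. If $a\le2$, then \eqref{eq:sum} gives
$\nu_\alpha(T)=0$, and we let $b\uparrow a$ and $\alpha\downarrow2-a$ along
sequences. If $a>2$, take $b>2$ and $\alpha=0$. Then $I_n$ is empty for large
$n$, so $T$ is empty.
\end{proof}

\subsection{The lower bound}

Fix $0<a\le2$. We first build the Cantor set. Let
\[
r_n=e^{-n^2},\qquad \ell_n=\log(r_n/r_{n+1})=2n+1,\qquad
N_n=\lfloor e^{2an-10}\rfloor.
\]
Choose $n_0$ so large that $N_{n_0}\ge1$, $n_0^2\ge t_0$, and $Q$ contains a disk
of radius $2r_{n_0-1}$. Let $B$ be the concentric disk of radius $r_{n_0-1}$. For
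$n\ge n_0$, consider the points $3r_n(i,j)$ with integers $0\le i,j\le e^{2n-5}$.
There are at least $e^{4n-10}\ge N_n$ of them, and each has modulus at most
$3\sqrt2\,e^{-4}r_{n-1}<r_{n-1}/10$. Let $\Lambda_n$ consist of $N_n$ of these
points, including $0$, and define
\[
K=\Bigl\{\sum_{k\ge n_0}\lambda_k:\ \lambda_k\in\Lambda_k\Bigr\},\qquad
K_n=\Lambda_{n_0}+\dots+\Lambda_n\subseteq K.
\]
We call the $\lambda_k$ \emph{digits}. For $n\ge n_0-1$ we have
$|\sum_{k>n}\lambda_k|\le r_n/5$. Hence $K$ is compact, $B+K\subseteq Q$, and
every point of $K$ is within $r_n/5$ of $K_n$. Since $a\le2$,
\begin{equation}\label{eq:count}
\#K_n=O(e^{an(n+1)-10n})=O(e^{an^2-8n}).
\end{equation}
If the digits of $z,w\in K$ first differ at index $m$, then
$2r_m<|z-w|\le2r_{m-1}/5$. Consequently
\begin{equation}\label{eq:nest}
D(z,r_m)\text{ and }D(w,r_m)\text{ are disjoint subsets of }
D(z,r_{m-1})\cap D(w,r_{m-1}).
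\end{equation}

The first lemma says that a set of finite $\nu_{2-a}$ measure misses almost every
translate of $K$.

\begin{lemma}\label{lem:thin}
If $A\subseteq\mathbf C$ and $\nu_{2-a}(A)<\infty$, then $A-K$ has area zero.
\end{lemma}

\begin{proof}
Let $r_n\le r<r_{n-1}$. The closed $r$-neighborhood of $K$ is covered by the
disks of radius $2r$ centered in $K_n$. By \eqref{eq:count}, its area is at most
\[
4\pi r^{2-a}\,r_{n-1}^a\,\#K_n=O(e^{-4n})\,r^{2-a}=o(r^{2-a})
\qquad\text{as }r\to0.
\]
In particular, $K$ has area zero. Cover $A$ by nonempty sets $A_i$ with diameters
$d_i\le\delta$ and with $\sum_id_i^{2-a}$ bounded as $\delta\to0$ (here $0^0=1$).
Each $A_i-K$ lies in a translate of the closed $d_i$-neighborhood of $-K$. So
$A-K$ has outer area at most $o(1)\sum_id_i^{2-a}$, which tends to $0$ with
$\delta$.
\end{proof}

The next lemma is the main step. The constant in it does not depend on the
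weights or on the number of scales.

\begin{lemma}\label{lem:compare}
For all $x\in B$, $L\ge n_0$ and $c_{n_0},\dots,c_L\ge0$,
\[
\E\max_{z\in x+K}\sum_{n=n_0}^Lc_nX(z,n^2)
\ \ge\ \sum_{n=n_0}^Lc_n\bigl(\gamma n^2-Cn^{3/2}\bigr).
\]
\end{lemma}

\begin{proof}
It is enough to maximize over $x+K_L$. Attach an independent standard normal
variable $g(\lambda_{n_0},\dots,\lambda_k)$ to each finite string of digits. For
$z=x+\lambda_{n_0}+\dots+\lambda_L$ put
\[
Y(z)=\sum_{n=n_0}^Lc_nX(z,n^2),\qquad
W(z)=\sum_{k=n_0}^Lb_k\,g(\lambda_{n_0},\dots,\lambda_k),\qquad
b_k=\sqrt{\ell_k}\sum_{n=k+1}^Lc_n.
\]
We claim that if the digits of $z$ and $w$ first differ at index $m$, then
\begin{equation}\label{eq:incr}
\E(Y(z)-Y(w))^2\ \ge\ 2\sum_{k=m}^Lb_k^2\ =\ \E(W(z)-W(w))^2.
\end{equation}
The equality is clear. For the inequality, define
\[
f_{z,k}(y)=\min\Bigl(\ell_k,\ \log^+\frac{r_k}{|y-z|}\Bigr),\qquad
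\xi_{z,k}=\frac{(F,f_{z,k})_\nabla}{\sqrt{2\pi\ell_k}}.
\]
The function $f_{z,k}$ equals $\ell_k$ on $D(z,r_{k+1})$ and vanishes outside
$D(z,r_k)$. Its gradient is carried by the annulus in between, and
$(f_{z,k},f_{z,k})_\nabla=2\pi\ell_k$. By \eqref{eq:nest}, the annuli about $z$
and $w$ with $k\ge m$ are pairwise disjoint. So the variables
$\xi_{z,k},\xi_{w,k}$, $m\le k\le L$, are orthonormal. For such $k$,
\eqref{eq:dual} gives
\[
\E\bigl[(X(z,n^2)-X(w,n^2))\,\xi_{z,k}\bigr]
=\frac1{\sqrt{\ell_k}\,\pi r_n^2}
\Bigl(\int_{D(z,r_n)}f_{z,k}-\int_{D(w,r_n)}f_{z,k}\Bigr).
\]
We evaluate this using \eqref{eq:nest}. If $n<m$, both disks contain $D(z,r_k)$
and the integrals cancel. If $n\ge m$, the second integral vanishes, so the right
side is nonnegative, and it equals $\sqrt{\ell_k}$ when $n>k$. Summing over $n$
gives $\E[(Y(z)-Y(w))\xi_{z,k}]\ge b_k$. In the same way
$\E[(Y(w)-Y(z))\xi_{w,k}]\ge b_k$. Bessel's inequality now gives \eqref{eq:incr}.

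By \eqref{eq:incr} and the Sudakov--Fernique inequality (Lemma~\ref{lem:sf}),
$\E\max Y\ge\E\max W$. To bound the latter, choose the digits greedily: given
$\lambda_{n_0},\dots,\lambda_{k-1}$, let $\lambda_k$ maximize
$g(\lambda_{n_0},\dots,\lambda_k)$. The variables compared at this step are
independent of the earlier choices, so the value selected is distributed as the
maximum of $N_k$ independent standard normals. Since
$2\log N_k=\gamma^2\ell_k+O(1)$, Lemma~\ref{lem:iid} shows that its mean is at
least $\gamma\sqrt{\ell_k}-C$. Therefore
\[
\E\max W\ \ge\ \sum_{k=n_0}^Lb_k\bigl(\gamma\sqrt{\ell_k}-C\bigr)
=\sum_{n=n_0}^Lc_n\sum_{k=n_0}^{n-1}\bigl(\gamma\ell_k-C\sqrt{\ell_k}\bigr),
\]
and the inner sum is $\gamma n^2+O(n^{3/2})$.
\end{proof}

We now play this lower bound for a sum against an upper bound for each of its
terms. Let $J_L$ be the set of perfect cubes in $[n_0,L]$. Cubes are sparse enough
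to make $\sum n^{-1/2}$ converge, and dense enough for \eqref{eq:seq}. Put
\[
u_n(z)=\frac{X(z,n^2)}{n^2}-\gamma,\qquad
S(x)=\sup_L\ \min_{z\in x+K}\ \sum_{n\in J_L}|u_n(z)|.
\]

\begin{lemma}\label{lem:S}
We have $\E S(x)\le C$ for all $x\in B$.
\end{lemma}

\begin{proof}
Every point of $x+K$ is within $r_n$ of $x+K_n$. By \eqref{eq:mod} with
$s=t=n^2$ and the inequality $y^+\le e^{\gamma y}/\gamma$,
\[
n^2\max_{z\in x+K}u_n(z)^+\le
Mn+\frac1\gamma\sum_{w\in x+K_n}e^{\gamma(X(w,n^2)-\gamma n^2)}.
\]
Each exponential has mean $e^{-\gamma^2n^2/2+O(1)}=O(e^{-an^2})$, so by
\eqref{eq:count} the sum has bounded mean. Hence $\E\max_{x+K}u_n^+\le C/n$. Now
use the identity $|u|=2u^+-u$, and apply Lemma~\ref{lem:compare} with
$c_n=n^{-2}$ for $n\in J_L$ and $c_n=0$ otherwise:
\[
\E\min_{x+K}\sum_{n\in J_L}|u_n|
\ \le\ 2\sum_{n\in J_L}\E\max_{x+K}u_n^+-\E\max_{x+K}\sum_{n\in J_L}u_n
\ \le\ C\sum_{n\in J_L}n^{-1/2}\ \le\ C\sum_{j\ge1}j^{-3/2}.
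\]
The lemma follows by monotone convergence as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<a\le2$. The function $S$ is a countable supremum of random continuous
functions of $x$, so it is jointly measurable. By Lemma~\ref{lem:S} and Fubini's
theorem, almost surely $S(x)<\infty$ for almost every $x\in B$. For such an $x$,
the sets
\[
\Bigl\{z\in x+K:\ \sum_{n\in J_L}|u_n(z)|\le S(x)\Bigr\},\qquad L\ge n_0,
\]
are nonempty, compact and decreasing, so they have a common point $z$. Then
$u_n(z)\to0$ along the cubes, that is, $X(z,j^6)/j^6\to\gamma$. By \eqref{eq:seq}
we have $z\in T$, and so $x\in T-K$.

Thus almost surely $T-K$ contains almost every point of $B$. By
Lemma~\ref{lem:thin}, $T$ is not a countable union of sets of finite $\nu_{2-a}$
measure. This proves (iii), and hence $\dim_HT(a;U)\ge2-a$. Applying
Lemma~\ref{lem:upper} to countably many squares covering $U$ completes the proof
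of (i) for all $a>0$.

Finally, let $a=0$. For fixed $z\in Q$ the variance of $X(z,n)$ is $n+O(1)$, so
$X(z,n)/n\to0$ almost surely by the Borel--Cantelli lemma. By \eqref{eq:seq} and
Fubini's theorem, almost surely almost every point of $Q$ is $0$-thick. Since
$\nu_2$ is a multiple of area, this proves (ii), and with it (i) for $a=0$.
\end{proof}

\section{Circle averages and conformal invariance}\label{sec:conf}

Both remaining theorems compare the disk average with another average at the same
scale. We enlarge $t_0$ when necessary, so that all the measures below are
carried by a fixed compact subset of $U$.

\begin{lemma}\label{lem:same}
For $z\in Q$ and $0<r\le e^{-t_0}$, let $\rho_{z,r}\in H^{-1}(U)$ be a
probability measure on $D(z,Cr)$. Suppose that
$2\pi\,\E(F,\rho_{z,r})^2=\log(1/r)+O(1)$, and that $R(z,r)=r^2(F,\rho_{z,r})$,
extended by zero to $r=0$, satisfies \eqref{eq:R}. Then the continuous version of
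$\widetilde X(z,t)=\sqrt{2\pi}\,(F,\rho_{z,e^{-t}})$ almost surely satisfies
\[
\sup_{z\in Q}|\widetilde X(z,t)-X(z,t)|=O(\sqrt t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R} the field $\widetilde X$ is regular, and hence so is
$\widetilde X-X$. By \eqref{eq:cov}, $\E[\widetilde X(z,t)X(z,t)]=t+O(1)$, so
$\widetilde X-X$ has bounded variance. Apply Lemma~\ref{lem:net}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\rho_{z,r}$ be the uniform measure on $\partial D(z,r)$. Integrating the
kernel in \eqref{eq:green} against $\rho_{z,r}(dx)$ gives
\[
h(z,y)-\log\max(r,|z-y|),
\]
which yields the required variance. After multiplication by $r^2$, this
expression is Lipschitz in $(z,r)\in Q\times[0,e^{-t_0}]$, uniformly for $y$ in a
compact subset of $U$. Hence $\E[R(p)R(q)]$ is Lipschitz in $p$, uniformly in
$q$, and \eqref{eq:R} holds. The theorem follows from Lemma~\ref{lem:same}.
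\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
By definition $\mu_V(A)=(F,|\varphi'|^21_{\varphi^{-1}(A)})$. The term subtracted
in the theorem is therefore $(F,v_{z,r})$, where
\[
v_{z,r}(y)=\frac{|\varphi'(y)|^2}{|\varphi'(z)|^2}\,
1_{D(\varphi(z),|\varphi'(z)|r)}(\varphi(y)).
\]
For $z\in Q$ and small $r$ these disks lie in a fixed compact subset of $V$, on
which $\varphi^{-1}$ is smooth and bi-Lipschitz. So $v_{z,r}$ is uniformly
bounded, vanishes outside $D(z,Cr)$ and has integral $\pi r^2$, and
$\int(v_p-v_q)^2=O(|p-q|)$. Take $\rho_{z,r}=v_{z,r}/(\pi r^2)$. The Poincar\'e
inequality gives \eqref{eq:R}, and \eqref{eq:cov} gives the required variance.
Lemma~\ref{lem:same} now yields the estimate on $Q$, and any compact subset of
$U$ is covered by finitely many such squares. The statement about thick points
follows because $\log(|\varphi'(z)|r)/\log r\to1$ as $r\to0$.
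\end{proof}

\appendix
\section{Standard Gaussian facts}

\begin{lemma}[Kolmogorov's continuity theorem]\label{lem:kolm}
Let $R$ be a centered Gaussian field on a compact box in $\mathbf R^3$ with
$\E(R(p)-R(q))^2\le C|p-q|$. Then $R$ has a version for which
$\sup_{p\ne q}|R(p)-R(q)|/|p-q|^{1/3}$ is square integrable.
\end{lemma}

This is \cite[Chapter I, Theorem 2.1]{RY}, applied to the bound
$\E|R(p)-R(q)|^{20}\le C|p-q|^{10}$.

\begin{lemma}[Sudakov--Fernique inequality]\label{lem:sf}
Let $Y$ and $W$ be centered Gaussian fields on the same finite set. If
$\E(Y(z)-Y(w))^2\ge\E(W(z)-W(w))^2$ for all $z,w$, then $\E\max Y\ge\E\max W$.
\end{lemma}

See \cite[Theorem 2.2.3]{AT}.

\begin{lemma}\label{lem:iid}
If $g_1,\dots,g_N$ are independent standard normal variables, then
$\E\max_ig_i\ge\sqrt{2\log N}-C$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that $y=\sqrt{2\log N}$ is large. Then
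\[
\PP(g_1>y-2)\ge(2\pi)^{-1/2}e^{-(y-1)^2/2}\ge y/N,
\]
so $\PP(\max_ig_i\le y-2)\le e^{-y}$. Hence
$\E\max_ig_i\ge(y-2)(1-e^{-y})-\E|g_1|$.
\end{proof}

\end{document}
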